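# A theoretical formula for the reliable computation time of the variable parameters logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract**

The reliable computation time $T_c$ of the variable parameters logistic map (VPLM), with control parameter $u_i=a-be^{-\gamma i}$, has so far been obtained only from experiments. Here its behavior in $K$-bit arithmetic is derived as $K\to\infty$, with no statistical assumption on the rounding errors. The results hold for every $1<a\le4$, every $\gamma>0$, and all $b$ outside a set of Hausdorff dimension less than one. First, almost every VPLM orbit is shown to approach a typical orbit of the fixed parameter map. Second, if that map has Lyapunov exponent $\lambda>0$ and the tolerance is small, then $T_c/K\to\ln2/\lambda$ for almost every initial value. If $\lambda\le0$, then $T_c/K\to\infty$. In addition, for almost every $a$ with $\lambda>0$, the mean $T_c$ is finite and asymptotic to $K\ln2/\lambda$, and the distribution of $T_c$ is asymptotically normal.

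# 1 introduction

The logistic map $f_a(x)=ax(1-x)$ began as a population model (May 1976), and it is now a standard test of how far a computed chaotic orbit can be trusted. Oteo and Ros (2007) followed the growth of its double precision errors. For autonomous systems, Wang and Li (2014) derived $T_c\approx K\ln2/\lambda$ by treating the rounding errors as random variables amplified at a constant rate. Spandl (2012) related the precision needed for error-controlled iteration of a fixed interval map to its Lyapunov exponent.

An external forcing makes the parameter depend on time. Wang and Pan (2016) considered

$$x_{i+1}=u_ix_i(1-x_i),\tag{1}$$

$$u_i=a-be^{-\gamma i},\tag{2}$$

with $a=3.95$, $b=0.4$ and $\gamma=\pi/2500$. From 10000 double precision runs they found a mean $T_c$ of 231.66 and a range from 168 to 303. They gave no formula, because the rate of error growth changes with time.

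The convergence $u_i\to a$ does not by itself settle the problem. A very small forcing can steer a whole set of orbits back to the critical point again and again, as Peters and Vivas (2016) showed for other polynomial maps. The closest theoretical results concern complex skew products. Ji (2019) obtained positive lower exponents under expansion conditions on the limit map. Ji and Shen (2022) obtained derivative bounds and slow approach to the critical point without such conditions. Their almost-everywhere statements refer to volume in $\mathbb C^2$, in which all real orbits form a null set, and they do not identify the exponent.

In this study we identify the exponent of almost every real VPLM orbit, whatever the type of the limit map. We then obtain the growth law of $T_c$, its mean and its distribution.

# 2 method

Let $1<a\le4$, $\gamma>0$, $\rho=e^{-\gamma}$ and $b\in J=[a-4,a)$, so that $0<u_i\le4$ for $i\ge0$. The real initial value $x_0$ is uniform on $[0,1]$, with probability $\mathbb P$. The machine rounds it to the nearest number $\hat x_0$ with $K$ significant bits. It then produces a sequence $\hat x_i$ that is determined by $\hat x_0$. We assume only that

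$$|\hat x_{i+1}-u_i\hat x_i(1-\hat x_i)|\le C_02^{-K}\quad\text{whenever }\hat x_i\in[-1,2].$$

For a tolerance $0<\delta\le1$, put

$$T_c=\min\{n:|\hat x_n-x_n|\ge\delta\},\qquad \Lambda_n=\sum_{i<n}\ln|u_i(1-2x_i)|.$$

Below, $C$ denotes a large constant that may change from line to line. It never depends on $K$, on the times, or on $x_0$.

It is convenient to rescale (1). Define

$$s(z)=\prod_{j\ge0}(a-\rho^jz)^{2^{-j-1}},\qquad q(z)=\tfrac14s(\rho z)(2-a+z),\qquad w_i=s(b\rho^i)(\tfrac12-x_i).$$

Since $s(z)^2=(a-z)s(\rho z)$, equation (1) becomes

$$w_{i+1}=w_i^2+q(b\rho^i),\qquad |w_i|\le2,\quad |q(b\rho^i)|\le2.\tag{3}$$

The function $q$ is analytic near 0. For $a\ge2$ we have $q'(0)>0$, because $s'(0)<0$. The limit map $P(w)=w^2+q(0)$ is $f=f_a$ in the coordinate $w=a(\frac12-x)$. Write

$$c_j=P^j(0),\qquad A_j=|(P^{j-1})'(c_1)|,\qquad D_{i,j}=\prod_{l=i}^{j-1}2w_l .$$

Then $A_{j+1}=2|c_j|A_j$, and $|D_{i,j}|$ equals $e^{\Lambda_j-\Lambda_i}$ up to a bounded factor.

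We use four known facts.

**(F1)** There is $\lambda\in[-\infty,\infty)$ such that $n^{-1}\ln|(f^n)'(x)|\to\lambda$ for almost every $x$. Moreover, $\lambda<0$ exactly when $f$ has a cycle with multiplier of modulus less than one (Arima 2026, Theorem 1.1). In particular, $\lambda\ge0$ implies $a\ge3$. If $\lambda>0$, there is an ergodic invariant probability $\mu$ with $\int\ln|f'|\,d\mu=\lambda$. It is equivalent to Lebesgue measure on a finite union of intervals, which almost every orbit enters (Keller 1990).

**(F2)** If $\lambda\ge0$, then $A_j\ge C_\epsilon^{-1}e^{-\epsilon j}$ for every $\epsilon>0$, and $X=\sum_{l\ge0}\rho^l/(P^l)'(c_1)\ne0$ (Levin et al. 2016; see Ji and Shen 2022, Proposition 2.2).

**(F3)** If $\lambda\ge0$, there is a constant $C_*$ with the following property, uniformly in $b\in J$. Suppose that $i$ is large and $w_l^2\ge C_*\rho^l$ for $i\le l<j$; such a segment is called tame. Then

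$$|D_{i,j}|\ge C_\epsilon^{-1}e^{-\epsilon(j-i)}\min_{i\le l<j}|w_l|.$$

If $|w_j|$ is no larger than this minimum, the minimum can be omitted from the bound (Ji and Shen 2022, Theorem 1.4).

**(F4)** The map $f$ is called Collet–Eckmann (CE) if $A_j$ grows exponentially. Almost every $a$ with $\lambda\ge0$ is CE (Avila and Moreira 2005). For such a map $\lambda>0$, and the monotonicity intervals of $f^n$ have length at most $Ce^{-\chi n}$ for some $\chi>0$ (Nowicki and Sands 1998). Also $\ln|f'|\in L^2(\mu)$, and under $\mu$

$$n^{-1/2}\big(\ln|(f^n)'|-n\lambda\big)\Rightarrow\mathcal N(0,\sigma^2),\qquad\sigma\ge0.\tag{4}$$

For completeness, (4) follows in this way. On each interval carrying $\mu$, a power $g$ of $f$ has exponential decay of correlations between functions of bounded variation and bounded functions (Keller and Nowicki 1992). The density of $\mu$ is in $L^{3/2}$ (Nowicki and van Strien 1991). Truncating $\ln|g'|$ at $-n$ therefore gives variation $O(n)$ and an exponentially small error in $L^2(\mu)$. Hence the transfer operator iterates of the centered function $\ln|g'|$ decay exponentially in $L^2(\mu)$, and the theorem of Gordin (1969) applies.

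Our first tool is the usual propagation of small errors.

**Lemma 1.** *Let $w_{i+1}=w_i^2+q_i$ and $v_{i+1}=v_i^2+q_i+t_i$ for $k\le i<n$, and put $e_i=v_i-w_i$. Suppose that*

$$L_i\ge|e_kD_{k,i}|+\sum_{j=k}^{i-1}|t_jD_{j+1,i}|,\qquad S=\sum_{i=k}^{n-1}\frac{L_i}{|w_i|}\le\frac14 .$$

*Then $|e_i|\le2L_i$ and $\prod_{l=k}^{i-1}|2v_l|\ge|D_{k,i}|/2$ for $k\le i\le n$. The numbers $v_i$ and $w_i$ have the same sign for $i<n$, and*

$$\Big|e_n-e_kD_{k,n}-\sum_{j=k}^{n-1}t_jD_{j+1,n}\Big|\le2SL_n.$$

*Proof.* We have $e_{i+1}=2w_i(1+e_i/2w_i)e_i+t_i$. So $e_i$ is given by the linear formula, with each term multiplied by a product of factors $1+e_l/2w_l$. By induction these products differ from 1 by at most $e^S-1\le2S$, and $|e_i|\le2L_i$. The remaining claims follow from $\sum_{l<n}|e_l/w_l|\le\frac12$. ∎

Next we remove the amplitudes $b$ for which the critical point comes back too closely. Let $y^m_i(b)$, $i\ge m$, be the orbit of (3) with $y^m_m=0$. The proof adapts the binding and parameter exclusion arguments of Benedicks and Carleson (1985) and Ji and Shen (2022).

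**Lemma 2.** *Let $\lambda\ge0$. There are $\beta_0<\gamma/2$ and a set $E\subset J$ of Hausdorff dimension less than one with the following property. For each $b\in J\setminus E$ there is $m_0$ such that*

$$|y^m_n(b)|\ge e^{-\beta_0n}\qquad(n>m\ge m_0).$$

*Proof.* Close returns are far apart in time. Precisely, for small $r$,

$$i<n,\quad |w_i|,\ |w_n|,\ \rho^i\le r\quad\Longrightarrow\quad n-i\ge\tfrac14\ln(1/r).\tag{5}$$

Indeed, with $j=n-i$ we have $|w_n-c_j|\le C4^jr$, while (F2) gives $|c_j|=A_{j+1}/2A_j\ge5^{-j}/C$. Thus $20^j\ge1/(Cr)$.

Let $E_{m,n}$ be the set of $b$ for which $n$ is the first time $i>m$ with $|y_i^m|<\rho^{(m+i)/4}$. Take $m$ large and $b\in E_{m,n}$. Write $y_i=y_i^m(b)$, $\theta=\rho^{(m+n)/4}$ and $D_i=D_{m+1,i}$. All constants in this proof are uniform in $b$.

*Step 1: earlier returns.* By (5) with $r=\rho^{m/2}$, we have $n-m\ge\kappa n$, where $\kappa=\gamma/(8+\gamma)$. We claim that

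$$|y_i|\ge\theta e^{\eta_1n}\quad(m<i<n),\qquad\eta_1=\min(\gamma/8,\gamma^2/128).\tag{6}$$

This is clear if $|y_i|>\rho^{n/8}$. Otherwise $m+i\ge n/2$, so $i\ge n/4$, and (5) gives $n-i\ge\gamma n/32$. Then $|y_i|\ge\theta\rho^{-(n-i)/4}$ proves (6).

The segment $m<i<n$ is tame. For large $i-m$ this follows from $y_i^2\ge\rho^i\rho^{-(i-m)/2}$. For bounded $i-m$ it follows because $y_i$ is close to $c_{i-m}\ne0$. From now on take $\epsilon=\eta=\frac13\min(\eta_1,\gamma\kappa/4)$.

*Step 2: derivatives.* Compare $y_{m+j}$ with $c_j$, $j\ge1$, by Lemma 1. By (F2) we may take $L_j=C_1\rho^mA_j$. Let $p\le\infty$ be the first $j$ with $L_j>|c_j|/(8j^2)$. Lemma 1 gives

$$|D_{m+j}|\ge A_j/2\quad(j\le p),\qquad |y_{m+j}|\ge|c_j|/2\quad(j<p).$$

If $p<\infty$, the identity $A_p^2=A_pA_{p+1}/(2|c_p|)$ and (F2) give $A_p\ge C^{-1}\rho^{-m/2}e^{-\epsilon p}$. Using (F2) up to time $m+p$ and (F3) afterwards, we obtain

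$$|D_i|\ge C^{-1}e^{-(\gamma/4+\epsilon)(i-m)}\qquad(m<i\le n).\tag{7}$$

We also have

$$|D_{i,n}|\ge C^{-1}e^{-\epsilon n}\quad(m<i<n),\qquad |D_n|\ge C^{-1}\rho^{-m/2}e^{-\epsilon n}.\tag{8}$$

The first bound is the last statement of (F3). If $n\ge m+p$, the second follows from the bound on $A_p$ and (F3) on the segment from $m+p$ to $n$. If $j=n-m<p$, it follows from (F2), $A_j=A_{j+1}/(2|c_j|)$ and $|c_j|\le2\rho^{m/2}$.

*Step 3: dependence on $b$.* Put $R=\theta e^{\eta n}/(\rho^m|D_n|)$. Since $\theta\le\rho^{m/2}e^{-\gamma\kappa n/4}$, (8) and $|D_n|\le4^n$ give $e^{-Cn}\le R\le1$. For $b'\in J$ with $|b'-b|\le R$, compare $y^m_i(b')$ with $y_i$ from time $m+1$. Here $e_{m+1}=t_m$, and

$$t_j=(b'-b)\rho^j\big(q'(0)+O(\rho^m)\big).$$

By (7) we may take $L_i=C|b'-b|\rho^m|D_i|$. By (6) and (8),

$$S\le C\theta e^{\eta n}\sum_{m<i<n}\frac1{|D_{i,n}y_i|}\le Cne^{(2\eta-\eta_1)n}\to0 .$$

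For fixed $l$, $D_{m+1+l}\to(P^l)'(c_1)$ as $m\to\infty$. Lemma 1 and dominated convergence, justified by (7), therefore give uniformly

$$y^m_n(b')-y^m_n(b)=(b'-b)\rho^mD_n\big(q'(0)X+o(1)\big).$$

Since $q'(0)X\ne0$, any such $b'$ that belongs to $E_{m,n}$ satisfies $|b'-b|\le Ce^{-\eta n}R$.

*Step 4: covering.* By the Vitali lemma, $E_{m,n}$ is covered by intervals with centers $b_k\in E_{m,n}$ and corresponding radii $R_k$, whose concentric fifths are disjoint. Thus $\sum R_k\le C$. By Step 3, the same centers with radii $\ell_k=Ce^{-\eta n}R_k\ge e^{-Cn}$ still give a cover. For a fixed $\alpha<1$ close enough to 1,

$$\sum_k\ell_k^\alpha\le Ce^{-\eta n+C(1-\alpha)n}\le Ce^{-\eta n/2}.$$

This is summable over $n>m$ and over large $m$. Hence $E=\limsup_m\bigcup_nE_{m,n}$ has dimension at most $\alpha$.

For $b\notin E$ and large $m$, we have $|y_n^m|\ge\rho^{(m+n)/4}$ for all $n>m$. Either $|y^m_n|>\rho^{m/4}\ge\rho^{n/4}$, or (5) gives $n-m\ge\gamma m/16$. In both cases the lemma holds with $\beta_0=\gamma(32+\gamma)/(64+4\gamma)$. ∎

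The next lemma pairs the orbits of two systems whose coefficients approach each other. It is a form of the classical absolute continuity argument for stable foliations, but it needs no expansion.

**Lemma 3.** *Consider the two recursions of Lemma 1 for all large $i$, with $|t_i|\le C_1\rho^i$. Fix $0<\beta<\gamma/2$. Let $Z_m$ be the compact set of $w_m$ whose orbit stays in $[-2,2]$ and satisfies*

$$|D_{i,j}|\ge e^{-\beta j}\qquad(m\le i<j).$$

*For large $m$ there is a continuous map $h:Z_m\to\mathbb R$ such that the orbit starting from $v_m=h(w_m)$ satisfies*

$$|v_i-w_i|\le Ce^{-(\gamma-\beta)i},\qquad |v_i/w_i-1|\le Ce^{-(\gamma-2\beta)i}.\tag{9}$$

*Moreover, $\operatorname{Leb}h^{-1}(V)\le2\operatorname{Leb}V$ for every Borel set $V$.*

*Proof.* Fix $n>m$, and consider the box $|e_i|\le C_2e^{-(\gamma-\beta)i}$, $m\le i<n$, where $C_2=2C_1e^\beta/(1-e^{\beta-\gamma})$. Since $2|w_i|\ge e^{-\beta(i+1)}$, on this box $\sum|e_i/w_i|\le\frac12$ for large $m$. Therefore the map

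$$e_i\longmapsto-\sum_{j=i}^{n-1}t_j\Big/\prod_{l=i}^{j}(2w_l+e_l)$$

takes the box into itself. A Brouwer fixed point gives an orbit $v_i=w_i+e_i$ with $v_n=w_n$ and with the same signs as $w_i$. These two conditions determine the orbit. Put $h_n(w_m)=v_m$.

The map $h_n$ is injective, because $v_m$ determines the signs and $w_n$. Locally it is the restriction of a smooth map with derivative $\prod_{i=m}^{n-1}w_i/v_i\ge\frac12$. Hence $\operatorname{Leb}h_n(W)\ge\frac12\operatorname{Leb}W$ for compact $W\subset Z_m$.

For $n'>n$, the orbits $v,v'$ that define $h_n,h_{n'}$ satisfy

$$v_n-v_n'=(v_m-v_m')\prod_{l=m}^{n-1}(v_l+v_l').$$

The product has modulus at least $e^{-\beta n}/2$, so $|h_n-h_{n'}|\le2C_2e^{-(\gamma-2\beta)n}$. The uniform limit $h$ satisfies (9). Every neighborhood of the compact set $h(W)$ contains $h_n(W)$ for large $n$, so $\operatorname{Leb}h(W)\ge\frac12\operatorname{Leb}W$. Inner regularity gives the last claim. ∎

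For $\lambda\ge0$, call $x_0$ *typical* if every $\Lambda_n$ is finite, $\Lambda_n/n\to\lambda$, and, when $\lambda>0$, the empirical distribution of $(x_i)$ converges to $\mu$.

**Proposition.** *Let $\lambda\ge0$, and let $b\notin E$ or $b=0$. For almost every $x_0$ there are a time $m=m(x_0)$ and an orbit $(\xi_i)_{i\ge m}$ of $f$ such that*

$$x_i-\xi_i\to0,\qquad\sum_{i\ge m}\big|\ln|f_{u_i}'(x_i)|-\ln|f'(\xi_i)|\big|<\infty,\tag{10}$$

*and $\xi_m$ has an absolutely continuous distribution. In particular, almost every $x_0$ is typical. For every $b\in J$, the typical values form a set of positive measure.*

*Proof.* For $b=0$, take $\xi_i=x_i$. Now let $b\notin E$ and $n>m_0$. The critical values of the polynomial $w_{m_0}\mapsto w_n$ are the numbers $y_n^m$, $m_0\le m<n$. By Lemma 2, all its inverse branches are univalent on the disk $|w|<e^{-\beta_0n}$. The real branches map the real diameter to disjoint subintervals of $[-2,2]$. For $r\le1$, Koebe's distortion theorem gives

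$$\operatorname{Leb}\{w_{m_0}:|w_n|<r\}\le Cre^{\beta_0n}.$$

Under a fixed nonconstant polynomial of degree at most $d$, the preimage in $[0,1]$ of a set of measure $t$ has measure at most $Ct^{1/d}$. With $d=2^{m_0}$ we obtain, for all $n$,

$$\mathbb P(|w_n|<r)\le C(re^{\beta_0n})^{1/d}.\tag{11}$$

Choose $\beta_0<\beta_1<\beta<\gamma/2$. If $m$ is large and $|w_n|\ge e^{-\beta_1n}$ for all $n\ge m$, the orbit is tame from time $m$, and (F3) puts $w_m$ in $Z_m$. Thus

$$\mathbb P(w_m\notin Z_m)\le Ce^{-m/C}.\tag{12}$$

Apply Lemma 3, with $P$ as the second system, at the first large $m$ for which $w_m\in Z_m$. The orbit $v_i$ is bounded, so $v_i=a(\frac12-\xi_i)$ with $\xi_i\in[0,1]$. Now (9) gives (10). The measure bound in Lemma 3 gives absolute continuity, and (F1) gives typicality.

For arbitrary $b$, exchange the two systems. By (F1), almost every point of $[-a/2,a/2]$ lies in the set $Z_m$ of $P$ for all large $m$. Choose a compact set $W\subset(a/8,a/4)$ of positive measure that lies in all these sets and whose points are typical for $f$. For large $m$, $h(W)$ has positive measure and corresponds to values $x_m\in(0,\frac12)$. Since $u_i\to a\ge3$, the image of $[0,1]$ under $x_0\mapsto x_m$ contains $[0,\frac12]$ for large $m$. The preimage of these values has positive measure, and almost all its points are typical by (9). ∎

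Finally we need two estimates for the computed orbit. Put

$$M_n=\max_{0\le j\le i\le n}(\Lambda_i-\Lambda_j),\qquad\Delta_n=\min_{i<n}|x_i-\tfrac12|.$$

**Lemma 4.** *There is a constant $C_3$ such that, for $n\ge1$, the condition*

$$C_3n^22^{-K}e^{M_n}\le\delta\Delta_n\tag{13}$$

*implies that $T_c>n$ and that $x_i,\hat x_i$ lie on the same side of $\frac12$ for $i<n$.*

*Proof.* Apply Lemma 1 to the exact and computed orbits, in the coordinate $w$, up to time $\min(n,T_c)$. We may take $L_i=Cn2^{-K}e^{M_n}$. For large $C_3$, (13) gives $S\le\frac14$ and an error below $\delta$ at that time. Hence that time is not $T_c$. ∎

The second estimate counts itineraries, in the spirit of Lochs (1964) and Brin and Katok (1983).

**Lemma 5.** *Fix $r>0$, integers $n_0\le n$, and numbers $N\ge0$ and $\Lambda$. The set of $x_0\in[r,1]$ satisfying the following four conditions has measure at most $2^{K+N+1}e^{-\Lambda}/r$:*

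*(a) $T_c>n$;*

*(b) $x_i$ and $\hat x_i$ lie on the same side of $\frac12$ for $i<n_0$;*

*(c) at most $N$ times $i\in[n_0,n)$ have $|x_i-\frac12|\le2\delta$;*

*(d) $\Lambda_n\ge\Lambda$.*

*Proof.* There are at most $2^{K+1}/r$ values of $\hat x_0$. Fix one that occurs in the set; this fixes the whole computed orbit. By (a) and (c), at most $N$ times in $[n_0,n)$ have $|\hat x_i-\frac12|<\delta$. At every other time before $n$, the side of $x_i$ is known. So at most $2^N$ itineraries occur. On each of them, $x_0\mapsto x_n\in[0,1]$ is injective, and (d) bounds the measure by $e^{-\Lambda}$. ∎

# 3 result

From now on we delete $0$ from $E$, so the fixed parameter map is always included. When $\lambda<0$ we put $E=\emptyset$.

**Theorem.** *Fix $1<a\le4$ and $\gamma>0$. The set $E$ has Hausdorff dimension less than one, and the following hold for every $b\in J\setminus E$ as $K\to\infty$.*

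*(i) If $\lambda<0$, then for almost every $x_0$ we have $T_c=\infty$ for all large $K$.*

*(ii) If $\lambda=0$, then $T_c/K\to\infty$ for almost every $x_0$.*

*(iii) If $\lambda>0$ and $\mu([\frac12-2\delta,\frac12+2\delta])<\lambda/\ln2$, then for almost every $x_0$*

$$\frac{T_c}{K}\longrightarrow\frac{\ln2}{\lambda}.\tag{14}$$

*(iv) If $f$ is CE and $\delta$ is as in (iii), then*

$$\frac{T_c-K\ln2/\lambda}{\sqrt K}\Rightarrow\mathcal N\Big(0,\frac{\sigma^2\ln2}{\lambda^3}\Big).\tag{15}$$

*(v) If $f$ is CE and $\delta$ is small enough, depending only on $a$, then $\mathbb ET_c$ is finite for every $K$, and $\mathbb ET_c/K\to\ln2/\lambda$.*

*For $b\in E$, statements (ii) and (iii) still hold on a set of initial values of positive measure.*

The condition in (iii) holds for all small $\delta$. Some restriction is necessary, since the chaotic bands of $f$ can be narrower than the tolerance.

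*Proof of (i).* The complement $\Gamma$ of the basin of the attracting cycle is a compact, uniformly expanding set of measure zero (de Melo and van Strien 1993, Chapters II and III). Choose open intervals $U_k$ of length less than $\delta$ around the points of the cycle, with $f(\overline{U}_k)\subset U_{k+1}$ cyclically. These inclusions survive small perturbations.

If $(x_i)$ accumulates at a point of the basin, it enters some $U_k$ at arbitrarily late times. Fix such a time, late enough that $u_i$ is close to $a$ from then on. For large $K$, the computed orbit is within $\delta$ until that time and lies in the same interval. Both orbits then follow the intervals forever, so $T_c=\infty$.

Otherwise $\operatorname{dist}(x_i,\Gamma)\to0$. Uniform expansion gives $|D_{i,j}|\ge1/C$ for all large $i$ and all $j>i$, so $w_m\in Z_m$ for large $m$. The partner orbit in Lemma 3 also tends to $\Gamma$, and therefore lies in $\Gamma$. By the measure bound in that lemma, these initial values form a null set.

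*Proof of (ii) and (iii).* We prove both for almost every typical $x_0$. By the Proposition, this also proves the last sentence of the theorem.

For typical $x_0$ we have $M_n=\lambda n+o(n)$. Since $\Lambda_{n+1}-\Lambda_n=o(n)$, we also have $\ln(1/\Delta_n)=o(n)$. So whenever $\tau>0$ and $\lambda\tau<\ln2$, condition (13) holds at $n=\lfloor\tau K\rfloor$ for large $K$. This proves (ii) and the lower bound in (14).

For the upper bound, put $\tau_*=\ln2/\lambda$ and choose $\nu$ with

$$\mu([\tfrac12-2\delta,\tfrac12+2\delta])<\nu<\lambda/\ln2 .$$

Given $\tau_1>\tau_*$, take $\tau_0<\tau_*$ and $\epsilon>0$, and apply Lemma 5 with

$$n_0=\lfloor\tau_0K\rfloor,\quad n=\lfloor\tau_1K\rfloor,\quad N=\nu(\tau_1-\tau_0)K,\quad\Lambda=(\lambda\tau_1-\epsilon)K.$$

Its bound is

$$\frac2r\exp\Big(K\big[-(\lambda-\nu\ln2)(\tau_1-\tau_*)+\nu(\tau_*-\tau_0)\ln2+\epsilon\big]\Big).$$

This is summable in $K$ if $\tau_*-\tau_0$ and $\epsilon$ are small. For typical $x_0$, conditions (b), (c) and (d) hold for all large $K$. By the Borel–Cantelli lemma, (a) fails for all large $K$, for almost every typical $x_0\ge r$. Let $r\to0$ and $\tau_1\to\tau_*$.

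*Proof of (iv).* In the Proposition, increase $m(x_0)$ until $\xi_m$ lies in the intervals carrying $\mu$. Conditional on each value of $m$, its law is absolutely continuous with respect to $\mu$. Such a change of initial law preserves convergence in probability, tightness, and the limit (4) (Eagleson 1976). By (10), four statements therefore pass from the stationary process to the VPLM:

1. $(\Lambda_n-n\lambda)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$.
2. $M_n-\Lambda_n$ is tight. Indeed, $\inf_j\Lambda_j$ is finite. For the stationary process, $\max_{i\le n}(\Lambda_i-\Lambda_n)$ is bounded in law by the supremum of the negated backward sums, which is finite because $\lambda>0$.
3. $\ln(1/\Delta_n)=o(\sqrt n)$ almost surely, because $\ln|f'|\in L^2(\mu)$.
4. If $n_0,n$ are deterministic and both $n_0$ and $n-n_0$ tend to infinity, then $(\Lambda_n-\Lambda_{n_0})/(n-n_0)\to\lambda$ in probability. Also, (c) holds with $N=\nu(n-n_0)$ with probability tending to one.

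Fix $t\in\mathbb R$ and $\epsilon>0$, and put

$$n=\lfloor\tau_*K+t\sqrt K\rfloor,\qquad Y=(\Lambda_n-K\ln2)/\sqrt K .$$

Then $Y\Rightarrow\mathcal N(\lambda t,\sigma^2\tau_*)$. On the event $Y\le-\epsilon$, statements 2 and 3 give (13), and hence $T_c>n$, apart from probability $o(1)$.

Next choose $\epsilon'>0$ with $\nu(\epsilon+2\epsilon')\ln2<\lambda\epsilon$. Consider the event $y\le Y\le y+\epsilon'$, where $y\ge\epsilon$ is fixed, and put

$$n_0=n-\lceil(y+2\epsilon')\sqrt K/\lambda\rceil.$$

Apart from probability $o(1)$, on this event $\Lambda_{n_0}\le K\ln2-\frac12\epsilon'\sqrt K$. So (13) holds at $n_0$, which gives (b). Condition (c) holds by statement 4, and (d) holds with $\Lambda=K\ln2+y\sqrt K$. By Lemma 5, the part of this event with $T_c>n$ has probability at most

$$r+o(1)+\frac Cr\exp\Big(\sqrt K\Big[\frac{\nu\ln2}{\lambda}(y+2\epsilon')-y\Big]\Big).$$

The bracket is negative and $r$ is arbitrary, so this probability tends to zero. Finitely many such events cover $\{Y\ge\epsilon\}$ up to an arbitrarily small probability. Thus

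$$\mathbb P(Y\ge\epsilon)-o(1)\le\mathbb P(T_c\le n)\le\mathbb P(Y>-\epsilon)+o(1).$$

Letting $\epsilon\to0$ gives the normal law with variance $\sigma^2\tau_*/\lambda^2$. When $\sigma=0$, we use only $t\ne0$.

*Proof of (v).* The point $\frac12$ is not periodic. So we can take $\delta$ small enough that (iii) applies and that the visits of any orbit of $f$ to $[\frac12-4\delta,\frac12+4\delta]$ are at least $2\ln2/\chi$ steps apart.

Let $b\neq0$, let $n$ be large, and put $m=\lfloor n^{1/3}\rfloor$. Discard the events

$$x_0<e^{-m},\qquad w_m\notin Z_m,\qquad\min_{i<m}|w_i|<e^{-\gamma m}.$$

By (11) and (12), their total probability is at most $Ce^{-m/C}$. On the remainder, $x_0\mapsto w_m$ is at most $2^m$-to-one, and its derivative has modulus at least $e^{-Cm^2}$. By Lemma 3, the part of the remainder with $\xi_m\in V$ has probability at most $e^{Cm^2}\operatorname{Leb}V$.

Fix $\hat x_0$. If $T_c>n$, then $|\xi_i-\hat x_i|<2\delta$ for $m\le i\le n$. The side of $\xi_i$ is then known except when $|\hat x_i-\frac12|\le2\delta$. By the choice of $\delta$, there are at most $1+\chi n/(2\ln2)$ such times. So $\xi_m$ lies in one of at most $2e^{\chi n/2}$ monotonicity intervals of $f^{n-m}$. Using (F4) and summing over at most $2^{K+1}e^m$ values of $\hat x_0$, we obtain

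$$\mathbb P(T_c>n)\le Ce^{-n^{1/3}/C}+C2^Ke^{-\chi n/3}.$$

For $b=0$, the same count applies directly to $x_0$ and $f^n$. This bound makes $\mathbb ET_c$ finite and $T_c/K$ uniformly integrable. Together with (14), it proves (v). ∎

For the fixed map with $a=4$ we have $\lambda=\ln2$, and (14) reads $T_c/K\to1$. This agrees with the 53 steps observed by Wang and Pan (2016) for $K=53$. For a CE limit map, (v) proves that the sample mean of $T_c$ settles to a finite constant as the number of samples grows. By (15), the centered and rescaled minimum and maximum of a sample of fixed size converge to the extremes of that many independent normal variables.

The theorem has two limits. It applies to $a=3.95$ and $\gamma=\pi/2500$ without any knowledge of the sign of $\lambda$, but it does not decide whether the single value $b=0.4$ lies outside $E$. For that value, (ii) and (iii) are guaranteed only on a set of positive measure. The theorem is also asymptotic, and it does not predict the figure 231.66. At step 231 the parameter is still about 3.65, far from its limit, so at $K=53$ only the finite estimates of Lemmas 4 and 5 apply.

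To sum up, outside a thin set of forcing amplitudes the VPLM has the same Lyapunov exponent as its limit map, although its instantaneous growth rate varies with time. When this exponent is positive, each additional bit asymptotically gives $\ln2/\lambda$ further reliable steps. For almost every such limit map, the spread of $T_c$ over initial values is normal on the scale $\sqrt K$.

# References

Arima Y (2026) Existence of the Lyapunov exponent for S-unimodal maps. arXiv:2607.04187

Avila A, Moreira CG (2005) Statistical properties of unimodal maps: the quadratic family. Ann Math 161:831–881

Benedicks M, Carleson L (1985) On iterations of $1-ax^2$ on $(-1,1)$. Ann Math 122:1–25

Brin M, Katok A (1983) On local entropy. Lecture Notes in Math 1007:30–38

de Melo W, van Strien S (1993) One-dimensional dynamics. Springer, Berlin

Eagleson GK (1976) Some simple conditions for limit theorems to be mixing. Theory Probab Appl 21:637–642

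Gordin MI (1969) The central limit theorem for stationary processes. Soviet Math Dokl 10:1174–1176

Ji Z (2019) Non-uniform hyperbolicity in polynomial skew products. arXiv:1909.06084

Ji Z, Shen W (2022) The wandering domain problem for attracting polynomial skew products. arXiv:2209.01715

Keller G (1990) Exponents, attractors and Hopf decompositions for interval maps. Ergodic Theory Dynam Systems 10:717–744

Keller G, Nowicki T (1992) Spectral theory, zeta functions and the distribution of periodic points for Collet–Eckmann maps. Commun Math Phys 149:31–69

Levin G, Przytycki F, Shen W (2016) The Lyapunov exponent of holomorphic maps. Invent Math 205:363–382

Lochs G (1964) Vergleich der Genauigkeit von Dezimalbruch und Kettenbruch. Abh Math Sem Univ Hamburg 27:142–144

May RM (1976) Simple mathematical models with very complicated dynamics. Nature 261:459–467

Nowicki T, Sands D (1998) Non-uniform hyperbolicity and universal bounds for S-unimodal maps. Invent Math 132:633–680

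Nowicki T, van Strien S (1991) Invariant measures exist under a summability condition for unimodal maps. Invent Math 105:123–136

Oteo JA, Ros J (2007) Double precision errors in the logistic map: statistical study and dynamical interpretation. Phys Rev E 76:036214

Peters H, Vivas LR (2016) Polynomial skew-products with wandering Fatou-disks. Math Z 283:349–366

Spandl C (2012) Computational complexity of iterated maps on the interval. Math Comput Simul 82:1459–1477

Wang P, Li J (2014) On the relation between reliable computation time, float-point precision and the Lyapunov exponent in chaotic systems. arXiv:1410.4919

Wang P, Pan X (2016) The reliable solution and computation time of variable parameters Logistic model. arXiv:1610.09031
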